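\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short construction of global classical solutions for the
Perona-Malik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi and Gobbino proved that the Perona-Malik equation in an annulus
of $\re^{n}$, $n\geq 2$, has a global solution of class $C^{2,1}$
which is transcritical at the initial time and subcritical after a
finite time. We give a short proof of their theorem, for the same
general class of nonlinearities.

We write down an approximate solution, and we correct it by solving
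one parabolic problem in a fixed rectangle, once forward and once
backward in time. A single barrier controls both corrections and their
space derivatives.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35K55, 35K65, 35B50.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, forward-backward
parabolic equation, classical solution, vanishing viscosity, maximum
principle.
\end{abstract}

\section{Introduction}

Given a smooth bounded domain $\Omega\subseteq\re^{n}$ with outer
normal $\nu$, we study the Neumann problem
\begin{align}
u_{t}&=\mathrm{div}\left(\frac{\nabla u}{1+|\nabla u|^{2}}\right)
&&\text{in }\Omega\times[0,+\infty),\label{eq:PM}\\
\frac{\partial u}{\partial\nu}&=0
&&\text{on }\partial\Omega\times[0,+\infty).\label{eq:nbc}
\end{align}

Perona and Malik~\cite{PM} proposed this model in order to remove
noise from an image without blurring its edges. The equation is
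forward parabolic in the \emph{subcritical} region $|\nabla u|<1$. In
the \emph{supercritical} region $|\nabla u|>1$ it diffuses backward in
the direction of the gradient. An initial datum is called
\emph{transcritical} when both regions are nonempty. For such data the
problem is ill posed~\cite{kich}; a recent account of the literature
can be found in~\cite{CFP}.

We are interested in solutions of class $C^{2,1}$, which means that
$u$, $u_{t}$, $\nabla u$ and $\nabla^{2}u$ are continuous. Subcritical
data produce global smooth solutions~\cite{kk}. In dimension one,
local classical solutions exist for a dense set of
data~\cite{GG-Loc}, but those with transcritical data are never
global~\cite{kk,G}. Ghisi and Gobbino~\cite{GG} discovered that higher
dimensions behave differently.

\begin{thm}[Ghisi and Gobbino]\label{thm:main}
Let $n\geq 2$ and $\Omega:=\{x\in\re^{n}:1\leq|x|\leq 5\}$. Problem
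\eqref{eq:PM}--\eqref{eq:nbc} has a solution
$u\in C^{2,1}(\Omega\times[0,+\infty))$ such that
\[
\{x\in\Omega:|\nabla u(x,0)|>1\}=\{x\in\Omega:2<|x|<4\},
\]
and such that $|\nabla u|<1$ in $\Omega\times(t_{0},+\infty)$ for some
$t_{0}>0$.
\end{thm}

They later showed that some other radial data admit no global
classical solution~\cite{GG-Evol}.

The purpose of this paper is a short proof of Theorem~\ref{thm:main}.
As in~\cite{GG}, the solution is radial and the nonlinearity can be
more general. We take any even function $\varphi\in C^{\infty}(\re)$
such that
\begin{equation}\label{hp:phi}
\varphi''>0\text{ in }[0,1),\qquad
\varphi''(1)=0,\qquad
\varphi''<0\text{ in a right neighborhood of }1.
\end{equation}
This covers all the nonlinearities of~\cite{GG}, including those with
$\varphi'''(1)=0$. We also set
\[
\psi(r):=\cos\frac{\pi(r-3)}{2}.
\]
This function is positive in $(2,4)$ and negative in
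$[1,2)\cup(4,5]$. Its maximum is $1$, and $\psi'(1)=\psi'(5)=0$.

\begin{thm}\label{thm:radial}
Let $n\geq 2$, and let $\varphi\in C^{\infty}(\re)$ be an even
function satisfying \eqref{hp:phi}. For every small enough $\delta>0$
there exists $u\in C^{2,1}([1,5]\times[0,+\infty))$ such that
\begin{equation}\label{eq:radial}
u_{t}=\left(\varphi'(u_{r})\right)_{r}+(n-1)\frac{\varphi'(u_{r})}{r},
\qquad u_{r}(1,t)=u_{r}(5,t)=0.
\end{equation}
Moreover $u_{r}(r,0)\geq 0$ for every $r\in[1,5]$, and
\begin{equation}\label{th:signs}
u_{r}>1\text{ if }t<\delta\psi(r),\qquad
u_{r}=1\text{ if }t=\delta\psi(r),\qquad
|u_{r}|<1\text{ if }t>\delta\psi(r).
\end{equation}
\end{thm}

When $\varphi(s)=\frac12\log(1+s^{2})$, problem \eqref{eq:radial} is
the radial form of \eqref{eq:PM}--\eqref{eq:nbc}. Hence $u(|x|,t)$
proves Theorem~\ref{thm:main} with $t_{0}=\delta$.
Theorem~\ref{thm:radial} also contains the radial statement
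\cite[Theorem~1.2]{GG}.

The only earlier proof that we know is the original one. It cuts the
strip into four regions, three of which have moving boundaries. In
each of these three, a chain of subsolutions and supersolutions
controls $u_{r}$, then $u_{rr}$ on the boundary, and then $u_{rr}$ in
the interior. Energy estimates up to $u_{rrt}$ provide compactness.

Several ideas of that proof survive here. From~\cite{GG} we take the
plan of prescribing an interface that closes up in a short time, and
of solving forward on one side and backward on the other (gluing of
this kind goes back to~\cite{GG-Loc}). We also take the quadratic
equation for $u_{rr}$ on the interface, and the idea of controlling
$u_{rr}$ by a barrier that grows linearly away from it. Approximate
solutions, vanishing viscosity and first contact arguments are
standard tools.

The simplification comes from not treating the interface as a
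boundary. We solve for the correction to an explicit function in a
whole rectangle, with zero data, and we switch off the source term on
the wrong side of the interface. Since the interface moves fast, the
correction cannot cross it. One application of the maximum principle
proves this, and it gives at the same time the $C^{2,1}$ matching. No
result of~\cite{GG} is used: we only quote textbook facts on uniformly
parabolic equations. We do not compute an explicit threshold for
$\delta$, as is done for $t_{0}$ in~\cite{GG}.

Section~\ref{sec:statements} introduces the approximate solution and
deduces Theorem~\ref{thm:radial} from the existence of two
corrections. Section~\ref{sec:eps} defines the regularized problems
and states the barrier estimate. The estimates are proved in
Section~\ref{sec:proofs}, and the regularization is removed in
Section~\ref{sec:limit}.

\section{The two subproblems}\label{sec:statements}

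We write $g:=\varphi'$ and $m:=n-1$. The function $g$ is odd, so that
$g(0)=g''(0)=0$. Moreover $g'>0$ in $(-1,1)$, $g'(1)=0$, and $g(1)>0$.
We set
\[
Lv:=r^{-m}(r^{m}v_{r})_{r},\qquad
N(v):=g'(v)Lv+g''(v)v_{r}^{2}-\frac{m\,g(v)}{r^{2}}.
\]
Since $N(v)=\big(g(v)_{r}+m\,g(v)/r\big)_{r}$, the problem for
$v=u_{r}$ is
\begin{equation}\label{eq:v}
v_{t}=N(v),\qquad v(1,t)=v(5,t)=0.
\end{equation}

Most of the work takes place in the rectangle
$\R:=[1,5]\times[0,2\delta]$. We set
\[
\rho(r,t):=\frac{t}{\delta}-\psi(r),\qquad
\Gamma:=\R\cap\{\rho=0\},\qquad
\R^{\pm}:=\R\cap\{\pm\rho>0\}.
\]
The sets $\R^{\pm}$ are relatively open in $\R$, and $|\rho|\leq 3$ in
$\R$. The letters $c$ and $C$ denote positive constants which may
change from line to line. They never depend on $\delta$, nor on the
parameter $\ep$ introduced later.

\subsection{The approximate solution}

Let $I:=[3/2,9/2]$. We fix a smooth function $\zeta:[1,5]\to[0,1]$
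which vanishes near both endpoints and satisfies $\{\zeta=1\}=I$. Let
$h:=N(\zeta)$. For small $\delta$ we define
\[
k(r):=\frac{2h(r)}{1+\sqrt{1-4\delta^{2}g''(1)\psi'(r)^{2}h(r)}},
\]
which is a root of
\begin{equation}\label{eq:k}
k=h+g''(1)\,\delta^{2}(\psi')^{2}k^{2}.
\end{equation}
The approximate solution and its error are
\begin{equation}\label{defn:V}
V(r,t):=\zeta(r)+\big(t-\delta\zeta(r)\psi(r)\big)k(r),\qquad
f:=N(V)-V_{t}.
\end{equation}
Equation \eqref{eq:k} makes $f$ vanish on $\Gamma$. It is the
quadratic equation of~\cite{GG}, written for $V_{t}$ instead of
$V_{r}$.

\begin{lemma}\label{lemma:V}
For small $\delta$ the following properties hold in $\R$.
\begin{enumerate}
\item Each derivative of $V$ is bounded independently of $\delta$, and
$|V-\zeta|\leq C\delta$. Moreover $V(r,0)\geq 0$, and $V=f=0$ near
$r=1$ and $r=5$.
\item We have $V=1$ on $\Gamma$, and
\begin{equation}\label{est:V}
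c\,\delta\leq\frac{1-V}{\rho}\leq C\qquad\text{in }\R\setminus\Gamma.
\end{equation}
\item We have
\begin{equation}\label{est:f}
|f|\leq C\delta|\rho|,\qquad|f_{r}|\leq C\delta.
\end{equation}
\end{enumerate}
\end{lemma}

\subsection{The two corrections}

The next result turns $V$ into an exact solution on each side of
$\Gamma$, without changing $V$ or $V_{r}$ on $\Gamma$.

\begin{thm}[Regions $\R^{+}$ and $\R^{-}$]\label{thm:w}
For small $\delta$ there exist $w^{\pm}\in C^{\infty}(\R^{\pm})$ such
that $v=V+w^{\pm}$ solves $v_{t}=N(v)$ in $\R^{\pm}$, and
\begin{equation}\label{est:w}
|w^{\pm}|+|w^{\pm}_{r}|\leq 2\delta^{3/2}|\rho|\qquad\text{in }\R^{\pm}.
\end{equation}
Moreover $w^{+}=0$ at the points of $\R^{+}$ where $t=0$ or
$r\in\{1,5\}$.
\end{thm}

\subsection{Classical tools}

We use two standard facts about the problem
\[
w_{t}=A(r,t,w)w_{rr}+B(r,t,w,w_{r}),\qquad
w(1,t)=w(5,t)=0,\qquad w(r,t_{1})=w_{0}(r)
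\]
in a rectangle $Q=[1,5]\times[t_{1},t_{2}]$. Here $A$ and $B$ are of
class $C^{\infty}$, $A>0$, and $B$ is a polynomial of degree at most
two in its last variable.

\begin{itemize}
\item[(P1)] \emph{Existence.} Let $w_{0}$ be smooth and satisfy the
compatibility conditions of every order at $r=1$ and $r=5$. Then there
is a unique maximal solution, of class $C^{\infty}$ up to the
boundary. It is defined in the whole of $Q$ unless it becomes
unbounded.

\item[(P2)] \emph{Local estimates.} Let $U$ be relatively open in $Q$,
and let $K\subseteq U$ be compact. Let $w$ be a smooth solution with
$w_{0}=0$, and let $|w|\leq\mu$ and $|w_{r}|\leq\mu$ in $U$. Then each
derivative of $w$ is bounded in $K$ by a constant that depends only on
$K$, $U$, $\mu$, and on bounds for $1/A$ and for $A$, $B$ and their
derivatives in $U\times[-\mu,\mu]^{2}$.
\end{itemize}

Both follow from the quasilinear theory in
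\cite[Chapter~V, \S\S1--6]{LSU} and the linear Schauder theory in
\cite[Chapter~IV, \S\S5 and 10]{LSU}. The equation has the divergence
form required there, with quadratic growth in $w_{r}$.

\subsection{Proof of Theorem~\ref{thm:radial}}

\paragraph{Gluing.}
We set $v:=V+w^{\pm}$ in $\R^{\pm}$, and $v:=V=1$ on $\Gamma$. By
\eqref{est:w}, both $w^{\pm}$ and $w^{\pm}_{r}$ tend to zero at
$\Gamma$. Since each horizontal line meets $\Gamma$ at most twice,
$v_{r}$ exists everywhere, and $v$ and $v_{r}$ are continuous in $\R$.
The function $v$ is smooth and solves \eqref{eq:v} in
$\R\setminus\Gamma$.

For small $\delta$, estimates \eqref{est:V} and \eqref{est:w} give
$|w^{\pm}|<|1-V|$ in $\R^{\pm}$. Thus $1-v$ has the sign of $\rho$. We
also have $v\geq\zeta-C\delta>-1$, and therefore $v$ satisfies in $\R$
the conditions required of $u_{r}$ in \eqref{th:signs}. Finally
$v(r,0)\geq 0$, because $v(r,0)=V(r,0)$ where $\rho>0$, and
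$v(r,0)\geq 1$ elsewhere.

\paragraph{Continuation for large times.}
The top side of $\R$ lies in $\R^{+}$. Hence $v$ is a smooth solution
of \eqref{eq:v} near this side, and $|v(r,2\delta)|\leq M$ for some
$M\in(0,1)$. Let us modify $g$ outside $[-M,M]$ so that $g'>0$
everywhere, and solve \eqref{eq:v} for $t\geq 2\delta$ by means of
(P1). Since $N(M)\leq 0\leq N(-M)$, the maximum principle gives
$|v|\leq M$. So the solution is global and is not affected by the
modification of $g$. It extends $v$ smoothly to all $t\geq 2\delta$.

\paragraph{Recovering $u$.}
The function $J:=g(v)_{r}+m\,g(v)/r$ is continuous in the strip
$[1,5]\times[0,+\infty)$, and $J_{r}=v_{t}$ outside $\Gamma$. We claim
that the form $v\,dr+J\,dt$ has zero integral along the boundary of
every rectangle $Q$ in the strip. Indeed, Green's formula gives zero
along the boundaries of $Q\cap\{\rho\geq\eta\}$ and
$Q\cap\{\rho\leq-\eta\}$. As $\eta\to 0^{+}$, the contributions of the
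arcs $\rho=\pm\eta$ cancel, because $v$ and $J$ are continuous. It
follows that
\[
u(r,t):=\int_{1}^{r}v(\xi,t)\,d\xi+\int_{0}^{t}J(1,s)\,ds
\]
satisfies $u_{r}=v$ and $u_{t}=J$. Since $u_{rr}=v_{r}$ is continuous,
$u$ is of class $C^{2,1}$ and has all the required properties.\qed

\section{Approximating problems}\label{sec:eps}

The function $V+w$ solves $v_{t}=N(v)$ if and only if
\begin{equation}\label{eq:w}
w_{t}=g'(V+w)Lw+H(r,t,w,w_{r})+f,
\end{equation}
where
\begin{align*}
H(r,t,p,q):={}&\big[g'(V+p)-g'(V)\big]LV
+g''(V+p)(V_{r}+q)^{2}-g''(V)V_{r}^{2}\\
&-\frac{m}{r^{2}}\big[g(V+p)-g(V)\big].
\end{align*}
We need two properties of $H$. First, $H(r,t,0,0)=0$, and the
derivatives of $V$ are bounded independently of $\delta$. Hence the
partial derivatives of $H$ satisfy
\begin{equation}\label{est:H}
|H|+|H_{r}|\leq C(|p|+|q|),\qquad|H_{p}|+|H_{q}|\leq C
\qquad\text{for }|p|,|q|\leq 1.
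\end{equation}
Second, near $r=1$ and $r=5$ we have $V=0$, and therefore
\begin{equation}\label{eq:H-bdry}
H(r,t,0,q)=g''(0)q^{2}=0.
\end{equation}

Let $\sigma\in\{+1,-1\}$ and $\ep\in(0,1)$. We smooth the positive
part by setting
\[
\Phi(s):=\frac{s+\sqrt{s^{2}+\ep^{2}}}{2}.
\]
\emph{From now on $\Phi$, $\Phi'$ and $\Phi''$ are evaluated at
$s=\sigma\rho(r,t)$.} With $S:=\sqrt{\rho^{2}+\ep^{2}}\leq 4$ we have
$\Phi'=(S+s)/(2S)$ and $\Phi''=\Phi'\cdot(S-s)/S^{2}$, so that
\begin{equation}\label{est:Phi}
0<\Phi'<1,\qquad\Phi=S\Phi',\qquad 0<S\Phi''\leq 2\Phi'.
\end{equation}
As $\ep\to 0^{+}$, the function $\Phi'$ tends to $1$ in $\R^{\sigma}$
and to $0$ in $\R^{-\sigma}$.

In the whole rectangle $\R$ we consider the equation
\begin{equation}\label{eq:wep}
\sigma w_{t}=A\,Lw+\sigma\big[H(r,t,w,w_{r})+f\,\Phi'\big],
\qquad A:=\sqrt{g'(V+w)^{2}+\ep^{2}}.
\end{equation}
We require $w=0$ for $r\in\{1,5\}$ and at the \emph{starting time},
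which is $t=0$ if $\sigma=+1$, and $t=2\delta$ if $\sigma=-1$. In both
cases the problem is forward parabolic in the variable $\sigma t$.

\begin{thm}\label{thm:ep}
Let $\delta$ be small enough. For both signs $\sigma$ and every
$\ep\in(0,1)$, this problem has a solution $w\in C^{\infty}(\R)$, and
\begin{equation}\label{est:main}
\max\big\{|w|,\,|r^{m}w_{r}|\big\}<Z:=\delta^{3/2}\Phi
\qquad\text{in }\R.
\end{equation}
\end{thm}

\begin{rmk}
The barrier works because $\sigma\rho$ grows at the large rate
$1/\delta$ in the direction in which we solve. Thus
$\sigma Z_{t}=\delta^{1/2}\Phi'$, while we show below that all the
competing terms are at most $C\delta\Phi'$. The second derivative
$\Phi''$ is large near $\Gamma$, but there the diffusion coefficient
$A$ is correspondingly small.
\end{rmk}

\section{Proof of estimates}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lemma:V}}

\paragraph{Statement 1.}
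The formulas for $k$, $V$ and $f$ define smooth functions of
$(r,t,\delta)$ for $r\in[1,5]$, $t\in\re$, and $\delta$ in a
neighborhood of $0$. This gives the uniform bounds on the derivatives,
and $|V-\zeta|\leq C\delta$ in $\R$. Moreover
$V(r,0)=\zeta(1-\delta\psi k)\geq 0$. Near the endpoints we have
$\zeta=h=k=0$, hence $V=f=0$.

\paragraph{Statement 2.}
In $I$ we have $h=-m\,g(1)/r^{2}<0$. This is where $n\geq 2$ is
needed. Since $k=h$ for $\delta=0$, there is a fixed open neighborhood
$I'$ of $I$ where $\zeta\geq 1/2$ and $k\leq-c$ for all small
$\delta$.

For $r\in I$ we have $1-V=-k\delta\rho$. This proves \eqref{est:V}
there, and shows that $V=1$ on $\Gamma$.

For $r\notin I$ we have $\psi\leq-1/2$, hence $1/2\leq\rho\leq 3$. It
is then enough to bound
\[
1-V=(1-\zeta)-(t-\delta\zeta\psi)k
\]
from below by a positive multiple of $\delta$. In $I'\setminus I$ the
first term is nonnegative and the second one contributes at least
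$c\delta/4$. Outside $I'$ the first term is at least a positive
constant, and the second one is $O(\delta)$.

\paragraph{Statement 3.}
For $t=\delta=0$ we have $f=N(\zeta)-h=0$ for every $r$. By smoothness
$|f|+|f_{r}|\leq C\delta$ in $\R$. This proves \eqref{est:f} for
$r\notin I$, where $\rho\geq 1/2$.

If $r\in I$ and $t=\delta\psi(r)$, then $V=1$, $V_{r}=-\delta\psi'k$
and $V_{t}=k$. From $g'(1)=0$ and \eqref{eq:k} we obtain at these
points
\[
f=g''(1)\,\delta^{2}(\psi')^{2}k^{2}+h-k=0.
\]
The mean value theorem in the variable $t$ now gives
$|f|\leq C|t-\delta\psi|=C\delta|\rho|$ for $r\in I$.\qed

\subsection{Proof of Theorem~\ref{thm:ep}}

Near $r=1$ and $r=5$ the zero function solves \eqref{eq:wep}, so the
compatibility conditions hold to every order. By (P1) there is a
maximal smooth solution $w$, and it is enough to prove
\eqref{est:main} as long as $w$ exists.

Let $y:=r^{m}w_{r}$, so that $Lw=r^{-m}y_{r}$. At the starting time
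$w=y=0<Z$. Suppose that \eqref{est:main} fails, and consider the first
time, in the direction of increasing $\sigma t$, at which this
happens. Up to that time
\begin{equation}\label{est:boot}
|w|\leq Z,\qquad|w_{r}|\leq|y|\leq Z,\qquad Z\leq 4\delta^{3/2}\leq 1.
\end{equation}
At that time there is a point $P$ where $z=Z$, with $z$ one of the
four functions $\pm w$, $\pm y$.

\paragraph{Conditions at the contact point.}
We claim that
\begin{equation}\label{eq:contact}
\sigma z_{t}\geq\sigma Z_{t},\qquad z_{r}=Z_{r},\qquad
z_{rr}\leq Z_{rr}\qquad\text{at }P.
\end{equation}
The first inequality holds because the contact is the first one. The
other two conditions are clear if $1<r<5$, since $z-Z$ has a maximum
in $r$ at $P$.

If $r\in\{1,5\}$, then $z=\pm y$, because $w=0<Z$. On these sides
$w_{t}=f=0$, and $H=0$ by \eqref{eq:H-bdry}. Thus \eqref{eq:wep} gives
$Lw=0$, that is $y_{r}=0$. Also $Z_{r}=0$, because
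$\psi'(1)=\psi'(5)=0$. So $z-Z$ has a one-sided maximum with zero
first derivative, and Taylor's formula gives $z_{rr}\leq Z_{rr}$.

\paragraph{Differential inequality for $z$.}
Let $A_{r}$ be the derivative of the composite function
$A=A(r,t,w(r,t))$, and let $F:=f\Phi'$. From $g'(1)=0$, \eqref{est:V},
\eqref{est:boot} and $Z\leq S$ we obtain
\begin{equation}\label{est:A}
A\leq C\big(|V-1|+|w|\big)+\ep\leq CS,\qquad
|A_{r}|\leq|g''(V+w)|\,|V_{r}+w_{r}|\leq C.
\end{equation}
From \eqref{est:f}, \eqref{est:Phi} and $|\rho|\leq S$ we obtain
\begin{equation}\label{est:F}
|F|+|F_{r}|\leq C\delta\big(\Phi'+|\rho|\Phi''\big)\leq C\delta\Phi'.
\end{equation}
Equation \eqref{eq:wep} and its derivative with respect to $r$ read
\begin{align*}
\sigma w_{t}-Aw_{rr}&=\frac{mA}{r}\,w_{r}+\sigma(H+F),\\
\sigma y_{t}-Ay_{rr}&=\Big(A_{r}-\frac{mA}{r}\Big)y_{r}
+\sigma\Big[r^{m}(H_{r}+F_{r})+H_{p}\,y
+H_{q}\Big(y_{r}-\frac{m}{r}\,y\Big)\Big].
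\end{align*}
By \eqref{est:H}, \eqref{est:boot}, \eqref{est:A} and \eqref{est:F},
each of the four possible functions $z$ satisfies
\begin{equation}\label{est:z}
\sigma z_{t}-Az_{rr}\leq C\big(|z_{r}|+Z+\delta\Phi'\big)
\end{equation}
up to the contact time.

\paragraph{Conclusion.}
The derivatives of the barrier are
\[
\sigma Z_{t}=\delta^{1/2}\Phi',\qquad
Z_{r}=-\sigma\delta^{3/2}\psi'\Phi',\qquad
Z_{rr}=\delta^{3/2}\big((\psi')^{2}\Phi''-\sigma\psi''\Phi'\big).
\]
Since $A\leq CS$, from \eqref{est:Phi} we deduce that
\[
A|Z_{rr}|+|Z_{r}|+Z\leq C\delta^{3/2}\Phi'.
\]
Together with \eqref{eq:contact} and \eqref{est:z}, this gives at $P$
\[
\delta^{1/2}\Phi'=\sigma Z_{t}
\leq AZ_{rr}+C\big(|Z_{r}|+Z+\delta\Phi'\big)\leq C\delta\Phi'.
\]
Here $\Phi'>0$, and $C$ depends neither on $\delta$ nor on $\ep$. For
small $\delta$ this is a contradiction.\qed

\section{Passing to the limit}\label{sec:limit}

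It remains to prove Theorem~\ref{thm:w}. We fix $\sigma$ and a small
$\delta$, and we denote by $w^{\ep}$ the solution given by
Theorem~\ref{thm:ep}.

\paragraph{Compactness.}
The relatively open sets $U_{\eta}:=\R\cap\{\eta<\sigma\rho<2\eta\}$,
with $0<\eta<3$, cover $\R^{\sigma}$. For $\ep\leq\eta$ we have
$\Phi\leq S\leq 3\eta$ in $U_{\eta}$. Thus \eqref{est:main} gives
\[
|w^{\ep}|\leq\mu,\qquad|w^{\ep}_{r}|\leq\mu\qquad\text{in }U_{\eta},
\qquad\text{where }\mu:=3\delta^{3/2}\eta.
\]
On the other hand, $\sigma(1-V)\geq c\delta\eta$ in $U_{\eta}$ by
\eqref{est:V}. If $\delta$ is small, independently of $\eta$, then
$\mu\leq c\delta\eta/2$. Hence for $(r,t)\in U_{\eta}$ and
$|p|\leq\mu$ we have
\[
\sigma(1-V-p)\geq c\delta\eta/2,\qquad
-C\delta\leq V+p\leq 1+C\delta.
\]
By \eqref{hp:phi}, the function $\sigma g'(V+p)$ is bounded from below
on this set by a positive constant, which depends on $\delta$ and
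$\eta$ but not on $\ep$. Therefore, as $\ep\to 0^{+}$,
\[
\sqrt{g'(V+p)^{2}+\ep^{2}}\to\sigma g'(V+p),\qquad\Phi'\to 1,
\]
uniformly on this set together with all derivatives.

We can thus apply (P2) in the time variable $\sigma t$, with constants
independent of $\ep$. By Ascoli's theorem and a diagonal argument,
along some sequence $\ep\to 0^{+}$ the functions $w^{\ep}$ converge
with all their derivatives, locally uniformly in $\R^{\sigma}$, to a
function $w^{\sigma}\in C^{\infty}(\R^{\sigma})$.

\paragraph{Properties of the limit.}
In $\R^{\sigma}$ equation \eqref{eq:wep} tends to $\sigma$ times
equation \eqref{eq:w}. Hence $V+w^{\sigma}$ solves $v_{t}=N(v)$. Since
$\Phi\to|\rho|$ in $\R^{\sigma}$ and $r\geq 1$, estimate
\eqref{est:main} yields \eqref{est:w}. For $\sigma=+1$, the zero
values at $t=0$ and at $r\in\{1,5\}$ are preserved in the limit. This
proves Theorem~\ref{thm:w}, and with it Theorems~\ref{thm:radial}
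and~\ref{thm:main}.\qed

\end{document}
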